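\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tiny\tt arXiv:#1}}}
\let\ol\overline
\let\wt\widetilde
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
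\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\End}{End}

\title{The decomposition theorem for $\GL$-varieties via differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\defn{$\GL$-varieties} are varieties, usually of infinite dimension, whose coordinate rings are polynomial representations of the infinite general linear group. Bik, Draisma, and Snowden proved that, over any field, a map of such varieties can be cut into finitely many pieces of a standard form. We give a short, self-contained proof of this theorem using K\"ahler differentials. Draisma's noetherianity theorem is proved along the way. We also find that the shift theorem needs no Frobenius when the map is separable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \defn{$\GL$-variety} packages a family of varieties of tensors, one for each number of variables, into a single object with an action of the infinite general linear group $\GL$. Draisma \cite{draisma} showed that these objects are topologically noetherian. Their structure theory was worked out in \cite{polygeom} in characteristic~0, and by Bik, Draisma, and Snowden \cite{charp} over an arbitrary field. The aim of this paper is to give a simpler proof of the main theorem of \cite{charp}.

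\subsection{Main results}

Let $K$ be any field, possibly finite or imperfect. Roughly, a map of $\GL$-varieties is \defn{elementary} if it is a tower of vector group torsors followed by the base change of a smooth surjection of finite dimensional varieties. It is \defn{$F$-elementary} if it has this form up to Frobenius, and \defn{locally elementary} if it is covered by the translates of one $F$-elementary chart. The precise definitions, which are those of \cite{charp}, are in \S \ref{ss:elem}. Our goal is the decomposition theorem \cite[Theorem~6.8]{charp}:

\begin{theorem} \label{thm:decomp}
Let $f \colon Y \to X$ be a map of quasi-affine $\GL$-varieties over $K$. There are finite partitions $Y=\bigsqcup_j Y_j$ and $X=\bigsqcup_i X_i$ into irreducible locally closed $\GL$-subvarieties such that $f$ restricts on each $Y_j$ to a locally elementary map to some $X_i$.
\end{theorem}

The main step is the generic form of this statement, the shift theorem. We prove a sharper version of it (Theorem~\ref{thm:shift}): if $A \subset B$ are the coordinate rings in question, then the elementary part is simply $A[B^q]$, for a suitable power $q$ of the characteristic. For separable maps one can take $q=1$ (Remark~\ref{rmk:sep}).

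\subsection{The method}

The proof in \cite{charp} is an induction over a well-founded order on polynomial functors. The inductive step is an embedding theorem for subvarieties of torsors, which holds only up to Frobenius \cite[\S\S 3--4]{charp}. The steps are joined using permanence properties of $F$-elementary maps \cite[\S 5]{charp}. The base case relies on a result from \cite{imgclosure}, and the passage to Theorem~\ref{thm:decomp} relies on Draisma's theorem.

We linearize the problem first. We replace $A$ by its perfect closure $A'$ and study the module of differentials of $A'[B]$ over $A'$. A short induction on degree, identical in all characteristics, shows that this module becomes free after inverting one element. A basis for it then supplies coordinates on $A'[B]$ all at once: they are independent because $A'$ is perfect, and they generate in positive degrees because of the grading. A single power of Frobenius brings us back from $A'$ to $A$.

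As a result, we need no embedding theorem, no order on polynomial functors, and no Frobenius twists of torsors, and we never compose two $F$-elementary maps. The same coordinates give a quick proof of noetherianity. We assume no theorem about $\GL$-varieties, only the textbook facts listed in \S \ref{ss:polyrep} and \S \ref{ss:comm}.

\subsection{Relation to earlier work}

The substitution $\gamma$ in the proof of Proposition~\ref{prop:key} is due to Draisma \cite[\S 2.9]{draisma}, and it also underlies the embedding theorem of \cite{charp}. Snowden \cite[Theorem~3.3]{Snowden} used a linear form of Draisma's argument to prove generic freeness for equivariant modules in characteristic~0, and Proposition~\ref{prop:key} adapts that result to our setting. The closest work on differentials is by Chiu, Danelon, and Snowden \cite{CDS}. They show, in characteristic~0, that the differentials of a $\GL$-variety are flat at a point exactly when the point has a non-singular elementary neighborhood; the shift theorem is quoted there from \cite{polygeom}. What we add is that generic freeness, applied over the perfect closure of the base, proves the relative shift theorem over every field.

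The argument in Lemma~\ref{lem:indep} is classical, and derivations are used in a similar way in \cite{ESS} to recognize polynomial rings. Our proof of noetherianity is patterned on the usual proof of the Ritt--Raudenbush basis theorem \cite[Chapter~VII]{Kaplansky}. The noetherian induction in \S \ref{ss:decomp} and the applications in \S \ref{s:app} follow \cite{charp} in outline.

\subsection{Outline}

Definitions are collected in \S \ref{s:bg}. The heart of the paper is \S \ref{s:diff}, which constructs the coordinates. The shift, noetherianity, and decomposition theorems are deduced in \S \ref{s:main}. For completeness, \S \ref{s:app} recovers Chevalley's theorem and the application to strength.

\subsection{Notation and terminology}

Unadorned tensor products are over $K$. We also use:
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item [$p$] the characteristic of $K$;
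\item [$q$] a \defn{characteristic power}: a power of $p$ if $p>0$, and~1 otherwise;
\item [$B^q$] the set of $q$th powers in a ring $B$;
\item [$G(n)$] the subgroup of matrices $\mathrm{diag}(1_n,g)$ in $\GL$;
\item [$\bA(P)$] the scheme $\Spec(\Sym(P))$, a group under addition.
\end{description}

\section{Background} \label{s:bg}

This section fixes definitions and lists the standard facts that we use.

\subsection{Polynomial representations} \label{ss:polyrep}

The ind-group scheme $\GL=\bigcup_n \GL_n$ acts on $\bV=\bigcup_n K^n$, which has basis $v_1,v_2,\ldots$. A \defn{polynomial representation} $M$ is a subquotient of a direct sum of tensor powers of $\bV$. It is graded by weights, which are finitely supported sequences of non-negative integers. The \defn{degree} of a weight is the sum of its entries. The degree $e$ part $M_e$ is a subrepresentation, and $\GL$ acts trivially on $M_0$.

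The \defn{shift} $\Sh_n(M)$ is $M$ regarded as a representation of $G(n) \cong \GL$. We refer to degree in $\Sh_n(M)$ as \defn{$n$-degree}, and put $M\{n\}=\Sh_n(M)_0$. Thus $M\{n\}$ is the sum of the weight spaces supported in the first $n$ positions, and $M=\bigcup_n M\{n\}$. We need the following facts; for the first two, see \cite[\S 3.5]{Green} and \cite[\S 3]{FS}.
\begin{enumerate}[label=(P\arabic*)]
\item $M$ has finite length if and only if its degrees are bounded and each $M\{n\}$ is finite dimensional. In particular, shifting preserves finite length.
\item If $R$ is irreducible of degree $e$, then $\Sh_n(R)_e \cong R$ and $\End(R)=K$. Hence, for a vector space $W$, each subrepresentation of $W \otimes R$ is $W' \otimes R$ for a subspace $W' \subset W$.
\item A subspace of $M$ that is spanned by weight vectors and stable under $\GL(K)$ is a subrepresentation, even if $K$ is finite. Indeed, if $u(t)$ is a root subgroup and $x$ is a weight vector, then the coefficients of $u(t)x$ are the weight components of $u(1)x$.
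\item Given $n$, let $\gamma \in \GL_{2n}(K)$ send $v_i$ to $v_i+v_{n+i}$ and fix $v_{n+i}$, and let $\sigma \in \GL_{2n}(K)$ swap $v_i$ and $v_{n+i}$, for $1 \le i \le n$. Let $x \in M\{n\}$. Then the component of $\gamma x$ of $n$-degree~0 is $x$. If $x$ has degree $e$, then $\sigma x$ has $n$-degree $e$, and $\gamma x-\sigma x$ is a sum of terms of smaller $n$-degree. This is clear for tensor powers, and passes to subquotients.
\end{enumerate}

\subsection{Commutative algebra} \label{ss:comm}

A field extension is \defn{separable} if it is geometrically reduced; this property passes to subextensions. A finitely generated field extension whose module of differentials vanishes is algebraic. See \cite[\S\S 25--26]{Matsumura}. Smooth maps are flat and open. Finally, we use generic smoothness \cite[Tag~07ND]{stacks}: a finite type inclusion of noetherian domains that is separable on fraction fields becomes smooth after inverting a non-zero element of the larger ring.

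\subsection{$\GL$-varieties} \label{ss:glvar}

A \defn{$\GL$-algebra} $S$ is a commutative algebra in polynomial representations. We always assume that $S$ is generated by a subrepresentation of finite length. This is preserved by shifting and by inverting an element of $S_0$, and it makes each $S\{n\}$ a finitely generated $K$-algebra. A \defn{$\GL$-domain} is a $\GL$-algebra that is an integral domain. A \defn{$\GL$-ideal} is an ideal that is a subrepresentation, and $\gen{a}$ is the smallest one containing $a$. A finite sum of such ideals $\gen{a}$ is \defn{finitely $\GL$-generated}.

An \defn{affine $\GL$-variety} is the spectrum of a reduced $\GL$-algebra. A \defn{locally closed $\GL$-subvariety} is a set $V(I) \setminus V(J)$, for $\GL$-ideals $I$ and $J$, with its reduced structure. These are the \defn{quasi-affine $\GL$-varieties}. For an open set $U$, let $\GL \cdot U$ be the smallest $\GL$-stable open set containing it.

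\begin{lemma} \label{lem:core}
The largest $\GL$-ideal $\fp^{\circ}$ contained in a prime $\fp$ of $S$ is prime.
\end{lemma}

\begin{proof}
The largest $\GL_m$-subrepresentation contained in $\fp$ is the kernel of the ring map $S \to (S/\fp) \otimes K[\GL_m]$ given by the coaction. The target is a domain, so these kernels form a descending chain of primes. Their intersection is $\fp^{\circ}$.
\end{proof}

It follows that the radical of a $\GL$-ideal is the intersection of the $\GL$-stable primes containing it. For $X=\Spec(S)$ and $a \in S$, put
\begin{displaymath}
X\gen{a} = \GL \cdot X[1/a] = X \setminus V(\gen{a}) = \{ \fp \mid a \notin \fp^{\circ} \}.
\end{displaymath}
If $f \colon Y \to X$ is a map of affine $\GL$-varieties, then
\begin{equation} \label{eq:open}
X\gen{a} \cap X\gen{b} = X\gen{ab}, \qquad f^{-1}(X\gen{a})=Y\gen{f^*a},
\end{equation}
the first identity by the lemma and the second by equivariance.

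\subsection{Elementary maps} \label{ss:elem}

A map $A \to C$ of $\GL$-algebras, or the map on spectra, is called:
\begin{enumerate}[label=(\Roman*)]
\item \defn{purely elementary} if the map on spectra is a finite composition of $\GL$-equivariant torsors for groups $\bA(R)$, with each $R$ irreducible of positive degree (torsors are Zariski locally trivial once the $\GL$-action is forgotten);
\item \defn{0-elementary} if $\Spec(C_0) \to \Spec(A_0)$ is a smooth surjection and $C=A \otimes_{A_0} C_0$;
\item \defn{elementary} if it factors as a 0-elementary ring map followed by a purely elementary one;
\item \defn{$F$-elementary} if it factors as an elementary ring map followed by an \defn{$F$-equivalence}. The latter means that each element of the kernel has a characteristic power equal to zero, and each element of the target has a characteristic power in the image.
\end{enumerate}
Each class is preserved by inverting an element of $A_0$. A map $Y \to X$ of quasi-affine $\GL$-varieties is \defn{locally elementary} if, for some $n$, it restricts to an $F$-elementary map $V \to U$ of affine open $G(n)$-subvarieties with $\GL \cdot V=Y$ and $\GL \cdot U=X$.

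We will recognize elementary maps by the following condition. Call an inclusion $D \subset C$ of $\GL$-domains \defn{triangular} if there is a tower
\begin{displaymath}
D=C^{(0)} \subset \cdots \subset C^{(s)}=C, \qquad C^{(j)}=C^{(j-1)}[Q^j],
\end{displaymath}
where $Q^j$ is a finite length subrepresentation, and a homogeneous lift $T^j \subset Q^j$ of a basis of $Q^j/(Q^j \cap C^{(j-1)})$ is algebraically independent over $C^{(j-1)}$. In this case $C$ is a polynomial ring over $D$ on the homogeneous variables $T=\bigcup_j T^j$. The choice of $T^j$ is immaterial, so triangularity is preserved by shifting. It is also preserved by inverting a non-zero element of $D_0$.

\begin{lemma} \label{lem:tri}
If $A \to D$ is 0-elementary and $D \subset C$ is triangular, then $\Sh_n(A) \to \Sh_n(C)$ is elementary for every $n \ge 0$.
\end{lemma}

\begin{proof}
We have $D\{n\}=A\{n\} \otimes_{A_0} D_0$, so both hypotheses survive shifting and we may take $n=0$. The set $T_0$ of variables of degree~0 is finite, so $A \to D[T_0]$ is 0-elementary. The ring $C^{(j-1)}[T_0]$ contains $N=(Q^j \cap C^{(j-1)})+Q^j_0$, and $T^j \setminus T_0$ lifts a basis of $Q^j/N$. Therefore
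\begin{displaymath}
C^{(j)}[T_0] = C^{(j-1)}[T_0] \otimes_{\Sym(N)} \Sym(Q^j).
\end{displaymath}
On spectra this step is a base change of $\bA(Q^j) \to \bA(N)$, which a composition series of $Q^j/N$ factors into torsors as in~(I). Thus $D[T_0] \to C$ is purely elementary.
\end{proof}

\section{Coordinates from differentials} \label{s:diff}

In this section we show that an extension of $\GL$-domains is generically triangular, apart from Frobenius and finitely many invariant elements.

\subsection{Statement of results}

Fix an inclusion $A \subset B$ of $\GL$-domains.

\begin{theorem} \label{thm:coord}
Let $c \in B$ be non-zero. There are $n \ge 0$ and a non-zero multiple $h \in B\{n\}$ of $c$ with the following property: after replacing $A$ by $\Sh_n(A)$ and $B$ by $\Sh_n(B)[1/h]$, the inclusion $A[B_0^q] \subset A[B^q]$ is triangular for all sufficiently large characteristic powers $q$.
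\end{theorem}

In characteristic~0, the conclusion is that $A[B_0] \subset B$ is triangular.

\subsection{The key result}

Let $A'=\bigcup_q A^{1/q}$ be the perfect closure of $A$, and let $B'=A'[B]$, a subring of the perfect closure of $B$. In characteristic~0 these are just $A$ and $B$. The action of $\GL(K)$ extends uniquely to the perfect closure of $B$. So does the weight grading, if we allow non-negative rational weights: $x$ has weight $\lambda$ when $x^q \in B$ has weight $q\lambda$. Both $A'$ and $B'$ are stable graded subrings. Hence the module of K\"ahler differentials
\begin{displaymath}
\Omega=\Omega_{B'/A'}
\end{displaymath}
has a weight grading and an action of $\GL(K)$, and $d \colon B' \to \Omega$ respects both. The first assertion of (P4) holds in $B'$, as one sees by taking $q$th powers.

For a subspace $Q \subset B$, let $\Omega(Q)$ be the $B'$-submodule generated by $dQ$. If $Q$ is a subrepresentation, then $\Omega(Q)$ is graded and $\GL(K)$-stable. An inclusion of subspaces $Q \subset P$ gives a surjection
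\begin{displaymath}
B' \otimes (P/Q) \to \Omega(P)/\Omega(Q), \qquad b \otimes x \mapsto b\,dx.
\end{displaymath}
Call the inclusion \defn{free} if this map is bijective, and \defn{torsion} if its target is killed by a non-zero element of $B$. Neither condition refers to the group.

\begin{proposition} \label{prop:key}
Let $Q \subset P$ be finite length subrepresentations of $B$. For $n \gg 0$ there is a finite chain of $G(n)$-subrepresentations from $Q$ to $P$ in which each step is free or torsion.
\end{proposition}

\begin{proof}
We induct on the top degree $e$ of $P/Q$, for all $A \subset B$ at once; the case $P=Q$ is trivial. Since chains can be concatenated, we may assume that $P/Q$ is irreducible of degree $e$ and that $Q \subset P$ is not free. There is then a relation
\begin{equation} \label{eq:rel}
b_1\,dx_1+\cdots+b_m\,dx_m \in \Omega(Q),
\end{equation}
where the $x_i \in P_e$ are linearly independent modulo $Q$, the $b_i$ lie in $B'$, and $b_1 \ne 0$. Choose $n$ so that all $b_i$ and $x_i$ have $n$-degree~0, let $\gamma$ and $\sigma$ be as in (P4), and put
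\begin{displaymath}
N=Q+\Sh_n(P)_{<e}, \qquad R=P/N.
\end{displaymath}
By (P2), $R=\Sh_n(P/Q)_e$ is an irreducible representation of $G(n)$. The elements $\sigma x_i$ are linearly independent in it.

Apply $\gamma$ to \eqref{eq:rel}. Since $\gamma x_i-\sigma x_i \in N$, we get $\sum_i (\gamma b_i)\,d(\sigma x_i) \in \Omega(N)$. The module $\Omega(N)$ is graded by $n$-degree, and taking the component of $n$-degree $e$ gives
\begin{displaymath}
b_1\,d(\sigma x_1)+\cdots+b_m\,d(\sigma x_m) \in \Omega(N).
\end{displaymath}
So $\sum_i b_i \otimes \sigma x_i$ lies in the kernel of $B'\{n\} \otimes R \to \Omega(P)/\Omega(N)$, where $B'\{n\}$ is the part of $B'$ of $n$-degree~0. This kernel is a $G(n)$-subrepresentation by (P3), so it contains $b_1 \otimes R$ by (P2). Thus $b_1$ kills $\Omega(P)/\Omega(N)$. A power of $b_1$ lies in $B$, and so $N \subset P$ is torsion.

Finally, the $G(n)$-representation $N/Q$ has finite length and degrees $<e$. The inductive hypothesis for $\Sh_n(A) \subset \Sh_n(B)$ provides a chain from $Q$ to $N$.
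\end{proof}

\subsection{Proof of Theorem~\ref{thm:coord}}

Write $B=A[P]$ with $P$ a subrepresentation of finite length, and let $0=P^0 \subset \cdots \subset P^r=P$ be a chain as in Proposition~\ref{prop:key}. Let $h \in B$ be a non-zero multiple of $c$ that kills $\Omega(P^i)/\Omega(P^{i-1})$ for each torsion step. Take $n$ so large that $h \in B\{n\}$ and each $P^i$ is a $G(n)$-subrepresentation.

Now shift by $n$ and invert $h$ in $B$, and hence in $B'$ and $\Omega$. In the new notation $B=A[B_0,P]$ and $\Omega=\Omega(P)$. The free steps are still free, and $\Omega(P^i)=\Omega(P^{i-1})$ at the torsion steps. For each free step choose a homogeneous lift $T^i \subset P^i$ of a basis of $P^i/P^{i-1}$, and let $T$ be the union of these sets. Then \emph{the elements $dt$, for $t \in T$, form a $B'$-basis of $\Omega$.} Write $T=T_0 \sqcup T_+$, according to whether the degree is zero or positive.

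\begin{lemma} \label{lem:indep}
The set $T_+$ is algebraically independent over $A'[B_0]$.
\end{lemma}

\begin{proof}
We first show that $T$ is algebraically independent over $A'$. If not, let $\phi(t_1,\ldots,t_m)=0$ be a non-zero relation over $A'$ of least total degree. Since the $dt_k$ are linearly independent, each partial derivative of $\phi$ is also a relation, and so is the zero polynomial. This is impossible if $p=0$. If $p>0$, then $\phi=\psi^p$ for a polynomial $\psi$ over the perfect ring $A'$, and $\psi$ is a relation of smaller degree, a contradiction.

Next, the projection $B' \to B'_0$ is a ring map that takes $A'$ to $A'_0$ and kills $T_+$. It induces a surjection $\Omega \to \Omega_{B'_0/A'_0}$, so the latter module is spanned by $dT_0$. As $B'_0=A'_0[B_0]$ is finitely generated over $A'_0$, it is therefore algebraic over $A'_0[T_0]$. Thus $A'[B_0]$ is algebraic over $A'[T_0]$, over which $T_+$ is independent.
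\end{proof}

\begin{lemma} \label{lem:gen}
If $P^{i-1} \subset P^i$ is a torsion step and $e>0$, then $P^i_e \subset A'[B_0,P_{<e},P^{i-1}_e]$.
\end{lemma}

\begin{proof}
The graded subring $H=A'[B_0,P_{<e}]$ agrees with $B'$ in all degrees $<e$. Let $B'$ act on $B'_e/H_e$ through $B' \to B'_0$, and let $\delta \colon B' \to B'_e/H_e$ take the degree $e$ component. We have $(xy)_e \equiv x_0y_e+x_ey_0$ modulo $H_e$, and $\delta(A')=0$. So $\delta$ is an $A'$-derivation, and factors through $\Omega$. For $x \in P^i_e$ we have $dx \in \Omega(P^{i-1})$, and hence $x \in B'_0 \cdot P^{i-1}_e+H_e$.
\end{proof}

We now sort the chain by degree. The inclusions
\begin{displaymath}
P_{<e}+P^{i-1}_e \subset P_{<e}+P^i_e \qquad (e \ge 1,\ 1 \le i \le r),
\end{displaymath}
ordered first by $e$ and then by $i$, form a chain $P_0=N^0 \subset \cdots \subset N^s=P$ of subrepresentations. Let $Q^j$ be the $K$-span of the $q$th powers of the elements of $N^j$. This is a finite length subrepresentation by (P1) and (P3). The rings $C^{(j)}=A[B_0^q,Q^j]$ form a tower from $A[B_0^q]$ to $A[B^q]$. Suppose that step $j$ comes from the pair $(e,i)$.

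\textit{Case 1: $P^{i-1} \subset P^i$ is torsion.} By Lemma~\ref{lem:gen}, each $x \in N^j$ satisfies $x^q \in C^{(j-1)}$ for all large $q$. One bound on $q$ serves for all $x$, since $N^j$ is spanned by the translates of finitely many vectors under permutation matrices. Thus $C^{(j)}=C^{(j-1)}$ for large $q$. Take $q$ large enough for every step of this kind.

\textit{Case 2: $P^{i-1} \subset P^i$ is free.} Then $Q^j$ is spanned by $Q^{j-1}$ and the elements $t^q$, for $t \in T^i$ of degree $e$. By induction on $j$, the ring $C^{(j-1)}$ is generated over $A[B_0^q]$ by the $q$th powers of the elements of $T_+$ from earlier steps. The new elements $t^q$ are algebraically independent over it by Lemma~\ref{lem:indep}.

Hence $A[B_0^q] \subset A[B^q]$ is triangular. \qed

\section{The main structure theorems} \label{s:main}

We now deduce the shift theorem and the noetherianity theorem from Theorem~\ref{thm:coord}, and combine them to prove Theorem~\ref{thm:decomp}.

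\subsection{The shift theorem}

The following statement contains \cite[Theorem~6.3]{charp}. After Theorem~\ref{thm:coord}, only an extension of finite type is left to treat, and ordinary generic smoothness suffices for that.

\begin{theorem} \label{thm:shift}
Let $A \subset B$ be $\GL$-domains and let $c \in B$ be non-zero. There are non-zero elements $a \in A$ and $b \in acB$, and a characteristic power $q$, such that
\begin{displaymath}
A[1/a] \to A[1/a]\big[B[1/b]^q\big]
\end{displaymath}
is an elementary map of $G(n)$-algebras for all $n \gg 0$. In particular, $A[1/a] \to B[1/b]$ is an $F$-elementary map of $G(n)$-algebras for all $n \gg 0$.
\end{theorem}

\begin{proof}
Shift and invert $h$ as in Theorem~\ref{thm:coord}, and put $E=\Frac(A)$. The field $E(B_0)$ is finitely generated over $E$. For large $q$, the subfield $E(B_0^q)$ lies in the separable closure of the field generated over $E$ by a fixed transcendence basis, and so is separable over $E$. Fix such a $q$ for which, moreover, $D=A[B_0^q] \subset A[B^q]$ is triangular.

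Write $D=A[z]$ for a finite tuple $z$ of elements of degree~0. The ideal of relations of $z$ over $E$ is generated by finitely many polynomials over $A$. Shift further, keeping the same ring $D$, so that their coefficients lie in $A_0$. Then $D_0=A_0[z]$ and
\begin{displaymath}
E \otimes_{A_0} D_0=E[z].
\end{displaymath}
The right side is geometrically reduced over $E$, so $\Frac(D_0)$ is separable over $\Frac(A_0)$. By generic smoothness, $D_0[1/u]$ is smooth over $A_0$ for some non-zero $u \in D_0$. Smooth maps are open, so $A_0[1/a] \to D_0[1/au]$ is surjective on spectra for some non-zero $a \in A_0$.

The ring $A \otimes_{A_0} D_0[1/au]$ is flat over $A$, so it embeds into $E \otimes_{A_0} D_0[1/au]=E[z,1/u]$. It therefore equals $D[1/au]$, which shows that $A[1/a] \to D[1/au]$ is 0-elementary. By Lemma~\ref{lem:tri}, every shift of $A[1/a] \to A[B^q][1/au]$ is elementary. The target is generated over $A[1/a]$ by $B[1/au]^q$, so we can take $b=auh^k$ with $k$ large.
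\end{proof}

\begin{remark} \label{rmk:sep}
If $\Frac(B)$ is separable over $E=\Frac(A)$, then one can take $q=1$. To see this, run \S \ref{s:diff} with $A'=A$ and $B'=B$. Perfectness was used only in Lemma~\ref{lem:indep}, where $\psi$ now has coefficients in $A^{1/p}$. Since $\Frac(B)$ and $E^{1/p}$ are linearly disjoint over $E$, the monomials in $\psi(t_1,\ldots,t_m)$ are linearly dependent over $A$, and we again obtain a relation of smaller degree. Case~1 then holds with $q=1$, and $E(B_0)/E$ is already separable.

In particular, let $K$ be perfect and let $X$ be an irreducible affine $\GL$-variety. Then some non-empty $\Sh_n(X)[1/b]$ is elementary, and it dominates $X$ through the natural map $\Sh_n(X) \to X$. So over a perfect field the unirationality theorem \cite[Theorem~6.7]{charp} holds without a Frobenius twist.
\end{remark}

\subsection{The noetherianity theorem}

Let $S$ be a $\GL$-algebra.

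\begin{lemma} \label{lem:genfin}
Let $\fp$ be a $\GL$-stable prime of $S$. There are $h \in S \setminus \fp$ and a finitely $\GL$-generated ideal $I \subset \fp$ such that every prime that contains $I$ but not $h$ contains $\fp$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:coord} to $K \subset S/\fp$, and lift $h$ to $S\{n\}$. Put $\wt{S}=\Sh_n(S)[1/h]$, $\wt{\fp}=\fp\wt{S}$, and $B=\wt{S}/\wt{\fp}$. For some $q$, the ring $K[B^q]$ is a polynomial ring over $K[B_0^q]$ on homogeneous variables. Let $C \subset \wt{S}$ be generated over $K[\wt{S}_0^q]$ by homogeneous lifts of these variables. Then $C$ is graded and maps onto $K[B^q]$, with kernel generated in degree~0.

Suppose that $\wt{S}$ is generated in degrees $\le e$, and let $J$ be the ideal generated by $\wt{\fp}_{\le qe}$. The subalgebra $C+J$ contains $x^q$ for each homogeneous $x$ of degree $\le e$, and hence for every $x \in \wt{S}$. If $x \in \wt{\fp}$, it follows that $x^q \in (C \cap \wt{\fp})+J=J$.

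Let $I$ be the $\GL$-ideal generated by $\fp\{n+qe\}$. It is finitely $\GL$-generated because $S\{n+qe\}$ is noetherian. Any weight vector of $n$-degree $\le qe$ can be moved into $S\{n+qe\}$ by a permutation matrix, so $J \subset I\wt{S}$. Thus $\wt{\fp}$ is the radical of $I\wt{S}$.
\end{proof}

\begin{theorem}[Draisma] \label{thm:noeth}
Every radical $\GL$-ideal of $S$ is the radical of a finitely $\GL$-generated ideal. Consequently, the closed $\GL$-subvarieties of $\Spec(S)$ satisfy the descending chain condition.
\end{theorem}

\begin{proof}
If not, Zorn's lemma gives a maximal counterexample $\fp \ne S$. For $a \notin \fp$, the statement holds for the radical of $\fp+\gen{a}$. So there is a finitely $\GL$-generated ideal $I_a \subset \fp$ such that each $\GL$-stable prime containing $I_a$ and $a$ contains $\fp$.

If $\fp$ is not prime, pick $a,b \notin \fp$ with $ab \in \fp$, and put $J=\gen{ab}+I_a+I_b$. If $\fp$ is prime, take $h$ and $I$ from Lemma~\ref{lem:genfin}, and put $J=I+I_h$. In both cases $J \subset \fp$, and each $\GL$-stable prime containing $J$ contains $\fp$. By Lemma~\ref{lem:core}, $\fp$ is the radical of $J$, a contradiction.
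\end{proof}

\begin{corollary} \label{cor:piece}
A non-empty locally closed $\GL$-subvariety $W$ of $\Spec(S)$ has an open subset of the form $Z\gen{c}$, where $Z \subset \Spec(S)$ is an irreducible closed $\GL$-subvariety and $0 \ne c \in K[Z]$.
\end{corollary}

\begin{proof}
Write $W=V(I) \setminus V(J)$. By \eqref{eq:open}, a reducible closed $\GL$-subvariety is a union of two smaller ones. By the theorem, $V(I)$ thus has finitely many irreducible components, all $\GL$-stable. Let $Z$ be one that meets $W$, and choose $c \in J$ that vanishes on the others but not on $Z$.
\end{proof}

\subsection{The decomposition theorem} \label{ss:decomp}

Let $f \colon Y \to X$ be as in Theorem~\ref{thm:decomp}, with $Y$ and $X$ locally closed in affine $\GL$-varieties $\ol{Y}$ and $\ol{X}$. Replacing $\ol{Y}$ by the reduced closure of the graph of $f$ in $\ol{Y} \times \ol{X}$, we may assume that $f$ extends to a map $\ol{Y} \to \ol{X}$. A locally elementary map must come from a single affine chart, so we take care to use only strata of the form $Z\gen{a}$.

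\begin{lemma} \label{lem:strat}
Let $Z \subset \ol{X}$ be an irreducible closed $\GL$-subvariety, and let $W \subset f^{-1}(Z)$ be a locally closed $\GL$-subvariety of $\ol{Y}$. There is a non-zero $a \in K[Z]$ such that, for every non-zero multiple $a'$ of $a$, the set $W \cap f^{-1}(Z\gen{a'})$ is a finite disjoint union of irreducible locally closed $\GL$-subvarieties that are locally elementary over $Z\gen{a'}$.
\end{lemma}

\begin{proof}
We use noetherian induction on the closure of $W$, the empty case being trivial. It is enough to find an element $a_1$ that works for some non-empty open $\GL$-subvariety $W_1$ of $W$. Indeed, some $a_2$ works for $W \setminus W_1$ by induction, and then $a_1a_2$ works for $W$. Let $Z'\gen{c} \subset W$ be as in Corollary~\ref{cor:piece}.

If $Z' \to Z$ is not dominant, take $W_1=Z'\gen{c}$ and a non-zero $a_1$ that pulls back to zero on $Z'$. By \eqref{eq:open}, $W_1$ does not meet $f^{-1}(Z\gen{a_1})$.

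If $Z' \to Z$ is dominant, let $a_1$ and $b$ be the elements that Theorem~\ref{thm:shift} provides for $K[Z] \subset K[Z']$ and $c$. Take $W_1=Z'\gen{b} \subset Z'\gen{c}$. For a non-zero multiple $a'$ of $a_1$, \eqref{eq:open} gives
\begin{displaymath}
W_1 \cap f^{-1}(Z\gen{a'})=Z'\gen{a'b}.
\end{displaymath}
This set is irreducible. It is locally elementary over $Z\gen{a'}$, since $Z'[1/a'b] \to Z[1/a']$ is an $F$-elementary map of $G(n)$-varieties for $n \gg 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
We use noetherian induction on the closure of $X$ in $\ol{X}$. If $X$ is non-empty, let $Z\gen{c} \subset X$ be as in Corollary~\ref{cor:piece}. Apply Lemma~\ref{lem:strat} to $W=Y \cap f^{-1}(Z)$, and put $X_1=Z\gen{ac}$. This is a non-empty irreducible open subset of $X$, and the lemma partitions $Y \cap f^{-1}(X_1)$ as required. The inductive hypothesis applies to $Y \setminus f^{-1}(X_1) \to X \setminus X_1$.
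\end{proof}

\section{Applications} \label{s:app}

We finish by recovering Theorems~6.9, 6.10, and~1.3 of \cite{charp}.

\subsection{Chevalley's theorem and lifting points}

A subset is \defn{$\GL$-constructible} if finitely many locally closed $\GL$-subvarieties have it as their union.

\begin{theorem} \label{thm:lift}
Let $f \colon Y \to X$ be a map of quasi-affine $\GL$-varieties.
\begin{enumerate}[label=(\alph*)]
\item The image under $f$ of a $\GL$-constructible set is $\GL$-constructible.
\item There are $e$ and $q$ such that, for each field $L/K$, each $L$-point of $X$ in the image of $f$ lifts to an $M^{1/q}$-point of $Y$, for some field $M$ with $[M:L] \le e$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider one of the maps $Z'\gen{b} \to Z\gen{a}$ constructed in \S \ref{ss:decomp}. We show that every $L$-point $x$ of $Z\gen{a}$ lifts as in~(b). This proves~(b). It also shows that $f(Y)$ is a union of strata, which gives~(a) on restricting $f$ to locally closed $\GL$-subvarieties.

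Let $k$ be the top degree of $a$. By the proof of Lemma~\ref{lem:core}, $g \mapsto \det(g) \cdot x(ga)$ is a non-zero polynomial on some $\GL_m$. It has degree $\le k+1$ in each variable, so it takes a non-zero value over an extension of $L$ of degree $\le k+1$. After extending $L$ and translating, we may thus assume that $x$ lies in $Z[1/a]$.

Now lift $x$ through the chart $Z'[1/b] \to Z[1/a]$. The 0-elementary part is pulled back from a surjection of finite dimensional varieties, so it requires a field extension of bounded degree. The torsors require none. The last part is an inclusion of rings $C \subset B$ with $B^q \subset C$, and a homomorphism $\phi \colon C \to M$ extends to $B \to M^{1/q}$ by $y \mapsto \phi(y^q)^{1/q}$.
\end{proof}

\subsection{Application to strength}

The \defn{strength} of a form of degree $d \ge 2$ over a field is the least number of products of two forms of smaller degree, over that field, that sum to it.

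\begin{theorem}
Suppose that $p=0$ or $[K:K^p]<\infty$. Given $d$ and $s$, there is $s'$ such that any form of degree $d$ over $K$, in any number of variables, of strength $\le s$ over $\ol{K}$ has strength $\le s'$ over $K$.
\end{theorem}

\begin{proof}
Let $\Gamma^k \subset \bV^{\otimes k}$ be the space of symmetric tensors. The points of $\bA(\Gamma^k)$ are the formal linear combinations of monomials of degree $k$ in $x_1,x_2,\ldots$. For each choice of $0<k_1,\ldots,k_s<d$ there is a map of $\GL$-varieties
\begin{displaymath}
\prod_{i=1}^s \bA(\Gamma^{k_i}) \times \bA(\Gamma^{d-k_i}) \to \bA(\Gamma^d), \qquad (g_i,h_i)_i \mapsto \sum_{i=1}^s g_ih_i.
\end{displaymath}
Choose $e$ and $q$ as in Theorem~\ref{thm:lift} for these finitely many maps. A form $\phi$ of strength $\le s$ over $\ol{K}$ lies in the image of one of them, so $\phi=\sum_i g_ih_i$ over a field $L=M^{1/q}$ with $[L:K]=[M:K^q] \le e[K:K^q]$. Setting to zero the variables absent from $\phi$, we may assume that the $g_i$ and $h_i$ are polynomials. Write $g_i=\sum_j \xi_j g_{ij}$, where $\{\xi_j\}$ is a $K$-basis of $L$ and the $g_{ij}$ are defined over $K$. Applying a $K$-linear retraction $\rho \colon L \to K$ to coefficients gives $\phi=\sum_{i,j} g_{ij}\,\rho(\xi_j h_i)$. So $s'=se[K:K^q]$ works.
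\end{proof}

\end{document}
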